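\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\varepsilon}
\newcommand{\mc}{\mathcal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[Minimal hypersurfaces of index one]{Minimal hypersurfaces of index one and the fundamental group}
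\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed manifold of dimension between three and seven, with a bumpy metric, contains infinitely many geometrically distinct immersed minimal hypersurfaces of Morse index one, provided that its fundamental group is linear and not virtually free. The hypersurfaces are allowed to be one-sided. This applies to every closed locally symmetric space of non-positive curvature in these dimensions, including those with property (T). We also give conditions under which the hypersurfaces can be taken two-sided.
\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold with $2\leq n\leq 6$. A minimal immersion of a closed connected $n$-manifold into $M$ is called \emph{virtually embedded} if it lifts to an embedding into a finite cover of $M$. Two immersions are \emph{geometrically distinct} if their images are different. The min-max theory of Almgren, Pitts \cite{Pi} and Schoen--Simon \cite{SS} produces an embedded minimal hypersurface in $M$. Yau's conjecture that there are infinitely many was proved by Marques--Neves \cite{MN17} and Song \cite{So}, using families with more and more parameters, so that the Morse index is allowed to grow. When $g$ is bumpy, which is a generic condition by White \cite{Wh}, one-parameter families give a two-sided minimal hypersurface of index one \cite{MN21,Zh}. It is natural to ask when the topology of $M$ forces infinitely many hypersurfaces of this lowest positive index.

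Marques--Neves \cite{MN26} recently proved that a compactly $n$-volume enlargeable manifold with a bumpy metric contains two-sided, virtually embedded minimal hypersurfaces of index one and arbitrarily large area. These might all be coverings of a single hypersurface, and they raised the question of geometric distinctness. They settled it for orientable three-manifolds, and for manifolds which virtually dominate a mapping torus whose fiber has $b_1>0$. Both proofs rely on cyclic covers. They singled out the locally symmetric spaces with Kazhdan's property (T), no finite cover of which has $b_1>0$, as a case where distinct hypersurfaces remain to be found.

\begin{question}\label{Q}
Suppose that $g$ is bumpy and $\pi_1(M)$ is far from being free; for example, let $M$ be diffeomorphic to a locally symmetric space of non-positive curvature. Are there infinitely many geometrically distinct minimal hypersurfaces of index one in $M$?
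\end{question}

We answer Question \ref{Q} affirmatively for all linear fundamental groups. Say that a homomorphism $\rho:\pi_1(M)\to\Lambda$ \emph{virtually factors through a free group} if its restriction to some subgroup $G$ of finite index is a composition $G\to F\to\Lambda$ with $F$ free. A group is \emph{linear} if it embeds in $GL(d,k)$ for some $d$ and some field $k$. Finitely generated linear groups are residually finite, by Malcev's theorem.

\begin{theorem}\label{thm:main}
Let $(M^{n+1},g)$ be a closed connected manifold with a bumpy metric, where $2\leq n\leq 6$. Let $\rho$ be a homomorphism from $\pi_1(M)$ onto a residually finite group $\Lambda$, and assume that $\rho$ does not virtually factor through a free group.
\begin{enumerate}
\item $M$ contains two-sided, virtually embedded minimal hypersurfaces of index one with arbitrarily large area in the induced metric.
\item If $\Lambda$ is linear, then $M$ contains infinitely many geometrically distinct, virtually embedded minimal hypersurfaces of index one.
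\item If $\Lambda$ is amenable, or virtually residually torsion-free nilpotent, then $M$ contains infinitely many geometrically distinct, two-sided, virtually embedded minimal hypersurfaces of index one.
\end{enumerate}
\end{theorem}

The identity of $\pi_1(M)$ virtually factors through a free group only if $\pi_1(M)$ is virtually free. Also, a map to an aspherical $(n+1)$-manifold which factors through a free group on $\pi_1$ is homotopic to a map through a graph, and so has degree zero. Hence we obtain:

\begin{corollary}\label{cor:main}
Let $M^{n+1}$ be closed and connected, with $2\leq n\leq 6$. Suppose that $\pi_1(M)$ is linear and not virtually free, or that $M$ has a map of non-zero degree to a closed aspherical manifold with linear fundamental group. Then every bumpy metric on $M$ admits infinitely many geometrically distinct minimal hypersurfaces of index one.
\end{corollary}

The corollary covers all closed locally symmetric spaces of non-positive curvature in these dimensions. Among them are all real and complex hyperbolic manifolds, and the compact quotients of $SL(3,\R)/SO(3)$ and $Sp(4,\R)/U(2)$, whose fundamental groups have property (T).

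\begin{remark}
Part (1) contains \cite[Theorem 1.1]{MN26}; see Appendix \ref{app}. Its hypothesis involves only the fundamental group, so it also applies to manifolds such as $T^2\times S^{n-1}$, $n\geq3$. Part (3) applies to virtually special groups, because right-angled Artin groups are residually torsion-free nilpotent \cite{DK}. Examples are the fundamental groups of closed arithmetic hyperbolic manifolds of simplest type \cite{BHW}.
\end{remark}

\begin{remark}
The hypersurfaces in part (2) may be one-sided, and their index is then computed on sections of the normal bundle, as usual. Those considered in \cite{MN26} are two-sided. We do not know whether two-sided ones can always be found in part (2). In particular, the two-sided form of the question remains open for the spaces with property (T).
\end{remark}

The proof has three steps. First, following Song \cite{So} and Marques--Neves \cite{MN26}, we cut along stable minimal hypersurfaces. We show that each two-sided hypersurface of index one determines a canonical piece, which we call its basin, and that basins lift to basins in finite covers. It follows that if $\rho$ is trivial on all of these hypersurfaces in some cover, and they are finite in number, then $\rho$ virtually factors through a free group.

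Second, we carry out a mountain pass construction in a mod $2$ homology class whose dual has no integral lift. This produces a one-sided hypersurface of index one. If there were only finitely many hypersurfaces of index one, all of them would become two-sided in some cover. So in every further cover, each mod $2$ cohomology class of degree one would have an integral lift.

Third, linear groups have many mod $2$ classes, by the Feit--Thompson theorem. The second step turns these into integral classes. We can then raise the index by passing to cyclic covers, as in \cite{MN26}, and the first step gives a contradiction.

The main difficulty in the second step is that the min-max might return a stable one-sided hypersurface with multiplicity at least three. We rule this out by starting from a hypersurface $S$ of least area and building a sweepout of area strictly less than $3|S|$. Sweepouts built around a minimal hypersurface, in the absence of stable ones disjoint from it, were used by Mazet--Rosenberg \cite{MR}. The strict gain around a one-sided hypersurface is due to Ketover--Marques--Neves \cite{KMN}, and the Allen--Cahn form that we use is modeled on Bellettini \cite{Be}. For the Allen--Cahn energy on real line bundles see Guaraco--Lynch \cite{GL}, and for min-max in prescribed homology classes see Wang \cite{Wa}.

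\vspace{0.5em}
Section \ref{sec:pre} fixes notation and recalls two known results. Basins are constructed in Section \ref{sec:basin}. Section \ref{sec:minmax} sets up the min-max theory in a mod $2$ class, and Section \ref{sec:onesided} uses it to find one-sided hypersurfaces of index one. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}.

\section{Preliminaries}\label{sec:pre}

In this section we collect the notation and basic facts used later. Throughout the paper, $X$ denotes a closed connected $(n+1)$-manifold, $2\leq n\leq 6$, with a \emph{bumpy} metric. This means that no closed immersed minimal hypersurface has a non-trivial Jacobi field. Unless we say otherwise, a \emph{hypersurface} is smooth, closed, connected and embedded. Its area is denoted by $|\Sigma|$.

\subsection{The Second Variation}
For a minimal hypersurface $\Sigma\subset X$, set
\[
Q(f)=\int_\Sigma |\nabla f|^2-\big(|A|^2+\Ric(\nu,\nu)\big)|f|^2 .
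\]
This makes sense both for sections of the normal bundle and for functions on $\Sigma$. The index $\ind(\Sigma)$ and stability are defined using sections. Let $\lambda(\Sigma)$ be the lowest eigenvalue of $Q$ on \emph{functions}, and let $\varphi_\Sigma>0$ be an eigenfunction. Then $\lambda(\Sigma)$ does not change under finite coverings. It is non-zero, since otherwise $\varphi_\Sigma$ would give a Jacobi field on a two-sided cover of $\Sigma$.

Borrowing terms from \cite{So}, we call $\Sigma$ \emph{contracting} if $\lambda(\Sigma)>0$ and \emph{expanding} if $\lambda(\Sigma)<0$. A contracting hypersurface is stable, because $Q(f)\geq Q(|f|)$. A two-sided minimal hypersurface is expanding if and only if it is unstable. A one-sided one may be both stable and expanding.

For small $t>0$, let
\[
N_t(\Sigma)=\{\exp_x v:\ x\in\Sigma,\ v\perp T_x\Sigma,\ |v|<t\varphi_\Sigma(x)\}.
\]
The boundaries $\partial N_t(\Sigma)$ foliate a neighborhood of $\Sigma$, with $\Sigma$ removed. If $\nu$ is their outward unit normal, then
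\begin{equation}\label{eq:tube}
\dv\nu=t\lambda(\Sigma)\varphi_\Sigma+O(t^2),\qquad
|\partial N_t(\Sigma)|=2|\Sigma|+t^2Q(\varphi_\Sigma)+O(t^3).
\end{equation}

\subsection{Finite Covers}
Covers are connected and carry the pulled-back metric, which is again bumpy. A \emph{lift} of a hypersurface is a component of its preimage.

The \emph{mod $2$ homology cover} of $X$ is the regular cover given by the kernel of $\pi_1(X)\to H_1(X;\Z_2)$. Every class in $H^1(X;\Z_2)$ pulls back to zero there. Hence the preimage of any hypersurface is the boundary of a smooth open set, and in particular all lifts are two-sided.

\begin{definition}
A class in $H^1(X;\Z_2)$ is \emph{twisted} if it is not the reduction of a class in $H^1(X;\Z)$. A hypersurface is \emph{twisted} if its mod $2$ Poincar\'e dual is.
\end{definition}

A twisted hypersurface is one-sided. If a sum of hypersurfaces is dual to a twisted class, then one of the summands is twisted.

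\subsection{Compactness and Existence}

\begin{theorem}[Sharp \cite{Sh}]\label{thm:sharp}
For all $C$ and $I$, the manifold $X$ contains only finitely many minimal hypersurfaces with area at most $C$ and index at most $I$.
\end{theorem}

\begin{theorem}[{Marques--Neves \cite[Proposition 3.1]{MN26}}]\label{thm:local}
Let $\Omega^{n+1}$, $2\leq n\leq 6$, be a compact manifold with a bumpy metric, whose boundary is empty or is minimal and stable. Then the interior of $\Omega$ contains a two-sided minimal hypersurface of index one.
\end{theorem}

\section{Stable minimal hypersurfaces and basins}\label{sec:basin}

In this section we attach a canonical region to each expanding hypersurface, and use these regions to decompose $X$.

\subsection{Construction of Blocks}

\begin{definition}
A \emph{block} of $X$ is a component $O$ of $X\setminus Z$, where $Z$ is a finite, possibly empty, disjoint union of contracting hypersurfaces.
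\end{definition}

The topological boundary $\partial O$ is a union of components of $Z$. Near each point of $\partial O$, the block contains at least one of the two sides. The metric completion $\widehat O$ is a compact manifold with strictly stable minimal boundary, so Theorem \ref{thm:local} applies to it.

\begin{lemma}\label{lem:block}
\begin{enumerate}
\item Let $O$ be a block and $T$ a component of $\partial O$. A minimal hypersurface disjoint from $O$ is either equal to $T$ or disjoint from $T$.
\item Let $\pi:X'\to X$ be a finite regular cover. Let $O'$ be a block of $X'$ whose translates under the deck group are pairwise equal or disjoint. Then $\pi(O')$ is a block with boundary $\pi(\partial O')$, and $O'$ is a component of its preimage.
\end{enumerate}
\end{lemma}

\begin{proof}
At a common point, the hypersurface in (1) would lie on one side of $T$. So (1) is the strong maximum principle.

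By (1), the boundaries of the translates of $O'$ together form a disjoint union $Z'$ of contracting hypersurfaces. The set $Z'$ is invariant under the deck group, and $O'$ is a component of $X'\setminus Z'$. Thus $\pi(Z')$ is a disjoint union of contracting hypersurfaces, and (2) follows.
\end{proof}

In the next proposition the hypersurfaces $\Sigma_i$ are allowed to intersect one another.

\begin{proposition}\label{prop:barrier}
Let $\Gamma\subset X$ be expanding, and let $\Sigma_1,\dots,\Sigma_k$ be minimal hypersurfaces disjoint from $\Gamma$. Then there is a block $O\supset\Gamma$, disjoint from every $\Sigma_i$, with $|\partial O|<2|\Gamma|$.
\end{proposition}

\begin{proof}
Let $\pi:X'\to X$ be the mod $2$ homology cover. Then $\pi^{-1}(\Sigma_i)$ divides $X'$ into two smooth open sets $U_i^+$ and $U_i^-$. The $2^k$ sets of the form $D=\bigcap_iU_i^{\pm}$ are disjoint, and the deck group permutes them. Put $N=\pi^{-1}(N_t(\Gamma))$, with $t$ so small that $\overline N$ misses each $\pi^{-1}(\Sigma_i)$.

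For each $D$, minimize perimeter among the sets $\Omega$ with $N\cap D\subset\Omega\subset D$. We use the inequality
\begin{equation}\label{eq:submod}
\Per(\Omega_1\cap\Omega_2)+\Per(\Omega_1\cup\Omega_2)\leq\Per(\Omega_1)+\Per(\Omega_2).
\end{equation}
It shows that the intersection of two minimizers is a minimizer. So there is a unique minimizer $\Omega_D$ of least volume, and the deck group permutes the sets $\Omega_D$.

Let $\Omega$ be any set which differs from $\Omega_D$ only inside a sufficiently small ball. Each $U_i^\pm$ has smooth minimal boundary, so it minimizes perimeter in such balls. By \eqref{eq:submod}, intersecting $\Omega$ successively with the sets $U_i^\pm$ that define $D$ does not increase its perimeter. Taking the union with $N\cap D$ does not increase it either, by \eqref{eq:tube} and the divergence theorem. Hence $\Omega_D$ minimizes perimeter, with no constraint, near each point of its boundary.

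Since $n\leq6$, we may therefore take $\Omega_D$ to be an open subset of $D$ with smooth minimal boundary. By \eqref{eq:tube} and the maximum principle, $\partial\Omega_D$ misses $\overline N$. Each of its components can be pushed into $\Omega_D$ without violating the constraints. So $Q\geq0$ on non-negative functions, and the component is contracting.

Let $O'$ be a component of some $\Omega_D$ which contains a lift of $\Gamma$. By Lemma \ref{lem:block}(2), $O=\pi(O')$ is a block. It contains $\Gamma$ and misses each $\Sigma_i$. Finally,
\[
\deg(\pi)\,|\partial O|\leq\sum_D\Per(\Omega_D)\leq\Per(N)<2\deg(\pi)\,|\Gamma|.\qedhere
\]
\end{proof}

\subsection{Basins}

\begin{proposition}\label{prop:basin}
Let $\Gamma\subset X$ be expanding. There is a block $B(\Gamma)\supset\Gamma$ such that
\begin{equation}\label{eq:basin}
\text{every minimal hypersurface disjoint from $\Gamma$ is disjoint from $B(\Gamma)$.}
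\end{equation}
It is contained in every block which contains $\Gamma$, and so it is unique. If $\Gamma_1$ and $\Gamma_2$ are disjoint expanding hypersurfaces, then $B(\Gamma_1)\cap B(\Gamma_2)=\emptyset$.
\end{proposition}

We call $B(\Gamma)$ the \emph{basin} of $\Gamma$.

\begin{proof}
By Theorem \ref{thm:sharp}, there are finitely many blocks $O\supset\Gamma$ with $|\partial O|<2|\Gamma|$, and $X$ is one of them. Let $B$ be one which is minimal under inclusion. Given a minimal hypersurface $\Sigma$ disjoint from $\Gamma$, apply Proposition \ref{prop:barrier} to $\Sigma$ and the components of $\partial B$. The resulting block is connected and misses $\partial B$, so it lies in $B$. By minimality it equals $B$. This proves \eqref{eq:basin}. If $O$ is any block containing $\Gamma$, then $B$ misses $\partial O$ by \eqref{eq:basin}, and hence $B\subset O$.

Now let $\Gamma_1$ and $\Gamma_2$ be disjoint. By \eqref{eq:basin}, $\Gamma_2$ misses $B(\Gamma_1)$. Since $\Gamma_2$ is not contracting, Lemma \ref{lem:block}(1) shows that it also misses $\partial B(\Gamma_1)$. By \eqref{eq:basin} again, the connected set $B(\Gamma_2)$ misses $\partial B(\Gamma_1)$. It is not contained in $B(\Gamma_1)$, so the two basins are disjoint.
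\end{proof}

\begin{lemma}\label{lem:lift}
Let $\pi:X'\to X$ be a finite cover, and let $\Gamma'$ be a lift of an expanding hypersurface $\Gamma$. Then $B(\Gamma')$ is a component of $\pi^{-1}(B(\Gamma))$, and it contains no other lift of $\Gamma$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:basin}. Suppose first that $\pi$ is regular. The component $C$ of $\pi^{-1}(B(\Gamma))$ containing $\Gamma'$ is a block, so $B(\Gamma')\subset C$. The translates of $B(\Gamma')$ are the basins of the lifts of $\Gamma$, so they are pairwise equal or disjoint. By Lemma \ref{lem:block}(2), $B(\Gamma')$ is a component of the preimage of a block $O\supset\Gamma$. Since $B(\Gamma)\subset O$, we get $C\subset B(\Gamma')$.

In general, choose a finite cover $X''\to X'$ which is regular over $X$, and apply the regular case to $X''\to X$ and to $X''\to X'$.
\end{proof}

\subsection{Decomposition into Basins}

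\begin{proposition}\label{prop:decomp}
Suppose that $X$ contains only finitely many two-sided minimal hypersurfaces of index one. Then there is a finite disjoint union $Z$ of contracting hypersurfaces such that every component of $X\setminus Z$ is the basin of one of these hypersurfaces of index one. We may choose $Z$ to contain any given contracting hypersurface.
\end{proposition}

\begin{proof}
The complement of $k$ disjoint hypersurfaces has at least $k+1-\dim H_n(X;\Z_2)$ components. If the hypersurfaces are contracting, each component contains a two-sided minimal hypersurface of index one, by Theorem \ref{thm:local}. So $k$ is bounded, and any disjoint family of contracting hypersurfaces extends to a finite maximal one. Let $Z$ be its union.

Let $O$ be a component of $X\setminus Z$, and let $\Gamma\subset O$ be two-sided of index one. Then $B(\Gamma)\subset O$. By Lemma \ref{lem:block}(1), each component of $\partial B(\Gamma)$ is contained in $Z$ or disjoint from $Z$. Maximality excludes the second case. Hence $B(\Gamma)$ is open and closed in $O$, and so equals $O$.
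\end{proof}

\begin{proposition}\label{prop:free}
Let $\rho$ be a homomorphism from $\pi_1(X)$ to a residually finite group $\Lambda$. Suppose that $X$ contains only finitely many two-sided minimal hypersurfaces of index one, and that $\rho$ is trivial on the fundamental group of each. Then $\rho$ virtually factors through a free group.
\end{proposition}

\begin{proof}
Take $Z$ as in Proposition \ref{prop:decomp}, and let $B(\Gamma)$ be a component of $X\setminus Z$. Let $q$ be a homomorphism from $\Lambda$ to a finite group, and consider the regular cover given by $\ker(q\rho)$. By Lemma \ref{lem:lift}, a lift of $\Gamma$ has the same stabilizer in the deck group as the component of the preimage of $B(\Gamma)$ containing it. Thus
\[
q\rho\big(\pi_1(B(\Gamma))\big)=q\rho\big(\pi_1(\Gamma)\big)=1 .
\]
As $q$ is arbitrary, $\rho$ is trivial on $\pi_1(B(\Gamma))$.

Hence $\rho$ factors through the quotient of $\pi_1(X)$ by the normal closure of the fundamental groups of the components of $X\setminus Z$. By van Kampen's theorem, this quotient is the free product of a finitely generated free group with one copy of $\Z_2$ for each one-sided component of $Z$. Such a group is virtually free.
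\end{proof}

\section{Min-max theory in a mod 2 homology class}\label{sec:minmax}

In this section we state the facts about the Allen--Cahn equation that we need, in a form adapted to a non-trivial homology class.

\subsection{The Allen--Cahn Setting}
Let $Y^{n+1}$ be a closed connected Riemannian manifold, $2\leq n\leq6$, whose metric need not be bumpy. Let $\widetilde Y\to Y$ be a connected double cover. A function on $\widetilde Y$ is \emph{odd} if the deck transformation changes its sign. Let $\mc H$ be the space of odd functions in $H^1(\widetilde Y)$.

Let $W(t)=(1-t^2)^2/4$ for $|t|\leq2$. Extend $W$ to a smooth even function which has $W'>0$ on $(1,\infty)$ and is quadratic for large $|t|$. Put $\sigma=\int_{-1}^1\sqrt{2W}$. For $u\in\mc H$, and also for $u\in H^1(Y)$, the quantities
\[
E_\e(u)=\frac1\sigma\int_Y\frac{\e|\nabla u|^2}2+\frac{W(u)}\e,\qquad \|u\|=\int_Y|u|
\]
are well defined. In either space, the critical points of $E_\e$ solve $\e^2\Delta u=W'(u)$ and satisfy $|u|\leq1$.

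A \emph{phase} is an odd $BV$ function $u:\widetilde Y\to\{\pm1\}$. Its jump set descends to a mod $2$ cycle $J(u)$ in $Y$, whose area we denote by $P(u)$. A phase is determined up to sign by $J(u)$.

The functional $E_\e$ is $C^2$ on $\mc H$, has Fredholm Hessian, and satisfies the Palais--Smale condition. So the mountain pass theorem applies in the following form.

\begin{theorem}[{Ghoussoub \cite[Corollary 10.5]{Gh}}]\label{thm:mp}
Let $a,b\in\mc H$, and let $c=\inf_\gamma\max E_\e\circ\gamma$, where $\gamma$ ranges over the paths in $\mc H$ from $a$ to $b$. Assume that $c>\max\{E_\e(a),E_\e(b)\}$. Let $\gamma_j$ be such paths with $\max E_\e\circ\gamma_j\to c$. Then there is a critical point $u\in\mc H$, with $E_\e(u)=c$ and index at most one in $\mc H$, which is a limit of points on a subsequence of the $\gamma_j$.
\end{theorem}

\subsection{Limit Interfaces}

\begin{theorem}[\cite{HT,TW,Gu,Ga,GMN}]\label{thm:limit}
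Let $\e_k\to0$, and let $u_k\in\mc H$ be critical points of $E_{\e_k}$ with bounded energy and index at most one in $\mc H$. After passing to a subsequence, $u_k$ converges in $L^1$ to a phase $u$, and the energy measures converge to $\sum m_i\Gamma_i$, where the $\Gamma_i$ are finitely many disjoint minimal hypersurfaces of $Y$ and the $m_i$ are positive integers. The nodal sets converge to $\bigcup\Gamma_i$. Moreover,
\begin{enumerate}
\item $J(u)$ is the union of the $\Gamma_i$ for which $m_i$ is odd;
\item $\sum\ind(\Gamma_i)\leq1$;
\item $m_i=1$ if $\Gamma_i$ is two-sided and strictly stable.
\end{enumerate}
The same statements hold for critical points in $H^1(Y)$, with $u$ a function on $Y$.
\end{theorem}

\begin{proof}
For functions on $Y$, the convergence and (1) are due to Hutchinson--Tonegawa \cite{HT}, and the regularity to Tonegawa--Wickramasekera \cite{TW} and Guaraco \cite{Gu}. Statement (2) is due to Gaspar \cite{Ga}, and (3) to Guaraco--Marques--Neves \cite[Theorem 1.1]{GMN}.

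We explain why they apply to $\mc H$. The convergence, the regularity and (1) are local results. On a small ball of $Y$, $u_k$ is an ordinary solution of index at most one. For (3), apply \cite{GMN} to a lift of $\Gamma_i$ in $\widetilde Y$, which is again two-sided and strictly stable.

For (2), extend a normal field on $\bigcup\Gamma_i$ to a vector field $V$ on $Y$ with $\nabla_\nu V=0$ along $\bigcup\Gamma_i$, and lift $V$ to $\widetilde Y$. The function $\langle V,\nabla u_k\rangle$ is odd. By the formula for the limit of second inner variations in \cite{Ga}, the Hessian of $E_{\e_k}$ on this function converges to $\sum m_iQ_{\Gamma_i}(V)$. So a two-dimensional negative space of normal fields would give a two-dimensional negative space in $\mc H$ for large $k$.
\end{proof}

\subsection{Strictly Stable Phases}
Call a phase $u_0$ \emph{strictly stable} if $J(u_0)$ is a disjoint union of strictly stable minimal hypersurfaces, which may be one-sided. The next lemma is a version of the local minimality theorem of Morgan--Ros \cite{MoR}. We prove it by penalization, as in \cite{AFM}.

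\begin{lemma}\label{lem:well}
Let $u_0$ be a strictly stable phase. For every sufficiently small $\delta>0$ there is $\kappa>0$ such that, for all small $\e$,
\[
E_\e(u)\geq P(u_0)+\kappa\qquad\text{whenever } u\in\mc H \text{ and } \|u-u_0\|=\delta .
\]
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence $\delta_k\to0$. By the compactness and lower semicontinuity theorem of Modica \cite{Mo}, there are phases $w_k$ with $\|w_k-u_0\|=\delta_k$ and $P(w_k)\leq P(u_0)$.

Extend the unit normal of $\partial\{u_0=1\}$ to a vector field of length at most one on $\widetilde Y$. The divergence theorem gives $C>0$ such that $P(w)\geq P(u_0)-C\|w-u_0\|$ for all phases $w$. Let $w_k'$ be a phase which minimizes
\[
P(w)+2C\big|\|w-u_0\|-\delta_k\big| ,
\]
and put $d_k=\|w_k'-u_0\|$. Comparison with $w_k$ gives $P(w_k')\leq P(u_0)$ and $2|d_k-\delta_k|\leq d_k$. In particular $d_k>0$ and $d_k\to0$.

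In small balls, the sets $\{w_k'=1\}$ minimize perimeter up to a fixed multiple of the volume of the change. By the regularity theory for such sets \cite[Chapter 26]{Ma}, for large $k$ the cycle $J(w_k')$ is the graph of a normal section $f_k\neq0$ over $J(u_0)$, and $f_k\to0$ in $C^1$. Its area is $P(u_0)+\frac12Q(f_k)+o(\|f_k\|_{H^1}^2)$. By strict stability this exceeds $P(u_0)$, a contradiction.
\end{proof}

\section{One-sided minimal hypersurfaces of index one}\label{sec:onesided}

This section is devoted to the following existence result.

\begin{theorem}\label{thm:twisted}
Suppose that $X$ contains only finitely many contracting hypersurfaces, and that all of them are two-sided. If $H^1(X;\Z_2)$ contains a twisted class, then $X$ contains a twisted, and hence one-sided, minimal hypersurface of index one.
\end{theorem}

We argue by contradiction. For the rest of the section, $X$ satisfies the hypotheses of Theorem \ref{thm:twisted} and contains no twisted minimal hypersurface of index one.

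\subsection{Choice of the Region}
Let $\mc T$ be the set of twisted stable minimal hypersurfaces of $X$. It is non-empty. Indeed, a mod $2$ cycle of least area dual to a twisted class is smooth and stable, since $n\leq6$, and one of its components is twisted. The members of $\mc T$ are one-sided, so by hypothesis they are expanding and have basins.

There are only finitely many blocks in $X$. Among the basins of members of $\mc T$, choose one, $B$, which is minimal under inclusion. If $\Gamma\in\mc T$ lies in $B$, then $B(\Gamma)\subset B$, and so $B(\Gamma)=B$. By \eqref{eq:basin},
\begin{equation}\label{eq:frankel}
\text{each $\Gamma\in\mc T$ in $B$ meets every minimal hypersurface in $B$.}
\end{equation}
Using Theorem \ref{thm:sharp}, choose $S$ of least area among the members of $\mc T$ which lie in $B$.

\begin{lemma}\label{lem:Y}
The completion $\widehat B$ embeds isometrically in a closed connected $(n+1)$-manifold $Y$ such that $Y\setminus\widehat B$ is connected or empty, and every minimal hypersurface of $Y$ with area at most $3|S|$ either lies in $B$ or is a component of $\partial\widehat B$.
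\end{lemma}

\begin{proof}
If $\partial\widehat B=\emptyset$, take $Y=X$. Otherwise, \eqref{eq:tube} lets us attach to $\widehat B$ a thin collar, with the metric of $X$, whose leaves outside $\widehat B$ are strictly mean convex. Beyond its last leaf the metric has the form $ds^2+g_s$ for small $s\geq0$, and the volume forms of $g_s$ have positive $s$-derivative. Continue the family $g_s$ to all $s\geq0$, keeping this property, so that $g_s=s^2h$ for $s\geq1$ and some metric $h$. This is possible because volume forms can be prescribed by conformal changes.

Let $B'$ be a copy of $\widehat B$, with a metric $g'$ which equals $ds^2+s^2h$ on a collar $\partial B'\times[1,2]$ of $\partial B'=\{s=1\}$. Glue $(B',R^2g')$ to the leaf $\{s=R\}$ to obtain $Y$. By the monotonicity formula, a minimal hypersurface which reaches the part of $B'$ beyond its collar has area at least $cR^n$, with $c>0$ independent of $R$. Take $cR^n>3|S|$. The rest of $Y\setminus\widehat B$ is foliated by strictly mean convex leaves, so the lemma follows from the maximum principle.
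\end{proof}

\subsection{Construction of Sweepouts}
We first sweep out $B$ by ordinary functions, with energy strictly below $2|S|$.

\begin{proposition}\label{prop:sweep}
There is $\theta>0$ such that, along a sequence $\e\to0$, the constant $-1$ can be joined to a function $v^\e$ by a path in $H^1(Y)$ on which $E_\e\leq2|S|-\theta$. The functions $v^\e$ converge in $L^1$ to a function $v^0:Y\to\{\pm1\}$ which equals $1$ on $B$. The jump set of $v^0$ is $\partial\widehat B$ or is empty, and $E_\e(v^\e)$ converges to its area.
\end{proposition}

\begin{proof}
Let $H(t)=\tanh(t/\sqrt2)$, so that $H''=W'(H)$, $(H')^2=2W(H)$ and $\int(H')^2=\sigma$. For any Lipschitz function $f$ on $Y$,
\begin{equation}\label{eq:profile}
E_\e\big(H(f/\e)\big)=\int_Y\frac{1+|\nabla f|^2}{2}\cdot\frac{H'(f/\e)^2}{\sigma\e}.
\end{equation}

\emph{Step 1: opening a double layer around $S$.}
Fix a small $r>0$ and let $d=\min\{\dist(\cdot,S),r\}$. Let $\xi:[0,r]\to[0,1]$ be smooth, equal to $1$ on $[0,r/2]$ and to $0$ near $r$. For $\psi\in C^\infty(S)$ with $|\psi|\leq r/4$, put
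\[
f_\psi=\xi(d)\,\psi-d,
\]
where $\psi$ is extended by the nearest point projection.

Let $\widehat S$ be the unit normal bundle of $S$. In Fermi coordinates on $\widehat S\times(0,r)$, the metric is $dz^2+g_z$ and the volume density is
\[
j=1-\tfrac12\big(|A|^2+\Ric(\nu,\nu)\big)z^2+O(z^3).
\]
The probability measure $(\sigma\e)^{-1}H'(t/\e)^2dt$ concentrates on $\{|t|<\sqrt\e\}$. So \eqref{eq:profile} gives
\begin{equation}\label{eq:layer}
E_\e\big(H(f_\psi/\e)\big)\leq\int_{\widehat S\cap\{\psi>-\sqrt\e\}}\Big(1+\tfrac12|d\psi|_{g_z}^2\Big)j\,\Big|_{z=\max\{\psi,0\}}+o(1),
\end{equation}
uniformly for $\psi$ in $C^1$-bounded sets.

Since $S$ is expanding and points have zero capacity when $n\geq2$, there is a smooth function $\phi\geq0$ on $S$ which vanishes on a small ball $D$ and has $Q(\phi)<0$. Let $\chi\geq0$ be smooth, supported in $D$, and equal to $1$ on a smaller ball $D'$. Put $\phi_s=(1-s)\phi+s\varphi_S$. The cross term in $Q(\phi_s)$ is $2s(1-s)\lambda(S)\int\phi\varphi_S\leq0$, so there is $c>0$ with $Q(\phi_s)\leq-c$ for all $s\in[0,1]$.

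For small $\tau,t>0$, let $\psi$ run through the following four paths in turn, each with $s\in[0,1]$. Beside each we list the resulting upper bound for the integral in \eqref{eq:layer}.
\[
\begin{array}{ll}
\psi=-\tau\chi-(1-s)r/8: &\quad 2|S|-2|D'|+C\tau^2,\\[2pt]
\psi=st\phi-\tau\chi: &\quad 2|S|-2|D'|+C\tau^2+Ct^3,\\[2pt]
\psi=t\phi-(1-s)\tau\chi: &\quad 2|S|-ct^2+C\tau^2+Ct^3,\\[2pt]
\psi=t\phi_s: &\quad 2|S|-ct^2+Ct^3.
\end{array}
\]
Fix $t$ small, and then $\tau$ much smaller. All four bounds are then at most $2|S|-2\theta$ for some $\theta>0$. At the start we have $f_\psi\leq-r/8$, so $H(f_\psi/\e)$ is joined to $-1$ by a segment of energy $o(1)$.

\emph{Step 2: passing to a subsolution.}
We have arrived at $\psi=t\varphi_S$, for which $\{f_\psi>0\}=N:=N_t(S)$. Let $\varrho$ be a smooth function on $Y$ which is positive in $N$, negative outside $\overline N$, and equal to the signed distance near $\partial N$. Consider $f_s=(1-s)f_\psi+s\varrho$. Its zero set is $\partial N$, and there $\mu_s=|\nabla f_s|$ decreases to $1$ as $s$ increases to $1$. By \eqref{eq:profile},
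\[
E_\e\big(H(f_s/\e)\big)\to\int_{\partial N}\tfrac12\big(\mu_s+\mu_s^{-1}\big)
\]
uniformly in $s$, and the limit is non-increasing in $s$. We then move along a segment to
\[
w=H(\varrho/\e)-\e^2,
\]
which changes the energy by $O(\e)$. Thus, for small $\e$, the whole path from $-1$ to $w$ has energy at most $2|S|-\theta$.

We claim that $w$ is a strict subsolution for small $\e$. We have
\[
\e^2\Delta w-W'(w)=\big(|\nabla\varrho|^2-1\big)H''+\e H'\Delta\varrho+\big[W'(H)-W'(H-\e^2)\big].
\]
In a fixed neighborhood of $\partial N$ we have $|\nabla\varrho|=1$, and $\Delta\varrho$ has a positive lower bound by \eqref{eq:tube}. Outside this neighborhood the first two terms are exponentially small. Where $|H|\geq9/10$, the bracket is at least $\e^2$. Where $|H|<9/10$, the bracket is at least $-\e^2$, while $\e H'\Delta\varrho$ is at least a fixed positive multiple of $\e$. This proves the claim.

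\emph{Step 3: flowing to the boundary.}
Solve $\partial_tv=\Delta v-\e^{-2}W'(v)$ with initial value $w$. The solution increases and stays below $1$, and its energy decreases. So it converges smoothly to a critical point $v^\e>w$, and we add this trajectory to our path. The limit $v^\e$ is stable. Otherwise, subtracting from it a small multiple of a positive first eigenfunction would give a supersolution between $w$ and $v^\e$, which the flow could not cross.

Apply Theorem \ref{thm:limit} to $v^\e$. The limit hypersurfaces have area less than $2|S|$. They miss $N$, because $v^\e>w$ and $w\to1$ locally uniformly in $N$. In particular they miss $S$. By Lemma \ref{lem:Y} and \eqref{eq:frankel}, they are components of $\partial\widehat B$. By Theorem \ref{thm:limit}(3), they have multiplicity one. As $B$ is connected and $Y\setminus\widehat B$ is connected or empty, the remaining assertions follow.
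\end{proof}

\subsection{The Mountain Pass}

\begin{proof}[Proof of Theorem \ref{thm:twisted}]
Let $\widetilde Y\to Y$ be the double cover dual to $S$. It is connected because $S$ is one-sided. Let $u_S$ be a phase with $J(u_S)=S$, and put $a^\e=u_SH(d/\e)\in\mc H$, with $d$ as above. Then $a^\e\to u_S$ in $L^1$ and $E_\e(a^\e)\to|S|$.

For $a\in\mc H$ and $v\in H^1(Y)$, define
\[
a*v=\sgn(av)\min\{|a|,|v|\}=\max\big\{\min\{a,v\},\min\{-a,-v\}\big\}.
\]
This function lies in $\mc H$ and depends continuously on $v$. At each point it equals $\pm a$ or $\pm v$, so $E_\e(a*v)\leq E_\e(a)+E_\e(v)$. Applying $v\mapsto a^\e*v$ to the path of Proposition \ref{prop:sweep}, we obtain a path in $\mc H$ from $-a^\e$ to $b^\e=a^\e*v^\e$. Let $c_\e$ be the mountain pass value for these endpoints. After passing to a subsequence,
\begin{equation}\label{eq:three}
c_\e\to c\leq3|S|-\theta .
\end{equation}

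The endpoints converge in $L^1$ to the phases $u^-=-u_S$ and $u^+=u_Sv^0$, which are different on $B$. Their energies are at most $P(u^-)+o(1)$ and $P(u^+)+o(1)$ respectively.

Let $\mc U$ be the set of strictly stable phases $u$ with $P(u)\leq3|S|$. It is finite by Lemma \ref{lem:Y} and Theorem \ref{thm:sharp}, and it contains $u^\pm$. Fix $\delta$ less than half of the least distance between two members of $\mc U$, and $\kappa>0$, so that Lemma \ref{lem:well} holds for every member. For small $\e$, every path from $-a^\e$ to $b^\e$ meets the spheres of radius $\delta$ about both $u^-$ and $u^+$. Hence
\[
c_\e\geq\max\{P(u^-),P(u^+)\}+\kappa ,
\]
and Theorem \ref{thm:mp} applies.

Suppose that $u_0\in\mc U$ has $P(u_0)=c$. Then $u_0\neq u^-$, so the paths start outside the ball of radius $\delta$ about $u_0$. A path which enters this ball reaches energy $c+\kappa$. So for small $\e$, the paths with maximal energy less than $c_\e+\kappa/2$ avoid the ball. Theorem \ref{thm:mp} therefore gives critical points $u_\e\in\mc H$, of index at most one and energy $c_\e$, such that
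\begin{equation}\label{eq:away}
\|u_\e-u_0\|\geq\delta\qquad\text{for all } u_0\in\mc U \text{ with } P(u_0)=c .
\end{equation}

Let $u$ and $\sum m_i\Gamma_i$ be their limits, as in Theorem \ref{thm:limit}. Then $\sum m_i|\Gamma_i|=c$, and by Lemma \ref{lem:Y} each $\Gamma_i$ lies in $B$ or is a component of $\partial\widehat B$. The product $uu_S$ is a function on $Y$ whose jump set is the mod $2$ sum $J(u)+S$. It is constant on $Y\setminus\widehat B$, so $J(u)+S$ bounds a subset of $\widehat B$. Mapping $\widehat B$ back to $X$, we see that $J(u)$ is homologous to $S$ in $X$. The components of $\partial\widehat B$ map to two-sided hypersurfaces of $X$. Consequently some component of $J(u)$, say $\Gamma_1$, lies in $B$ and is twisted.

By Theorem \ref{thm:limit}, $m_1$ is odd and $\ind(\Gamma_1)\leq1$. Our standing assumption forces $\Gamma_1$ to be stable, so $\Gamma_1\in\mc T$. By the choice of $S$ we have $|\Gamma_1|\geq|S|$, and then \eqref{eq:three} gives $m_1=1$. By \eqref{eq:frankel}, all the other $\Gamma_i$ are components of $\partial\widehat B$. They have multiplicity one by Theorem \ref{thm:limit}(3). Thus $u\in\mc U$ and $P(u)=c$. Since $u_\e\to u$, this contradicts \eqref{eq:away}.
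\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

We begin with two lemmas. The first is the effect of amenable covers on the spectrum, due to Brooks \cite{Br}. Cyclic covers are used for the same purpose in \cite{MN26}.

\begin{lemma}\label{lem:amenable}
Let $\Gamma\subset X$ be a two-sided unstable minimal hypersurface. Let $\beta$ be a homomorphism from $\pi_1(X)$ to a residually finite group, such that $K=\beta(\pi_1(\Gamma))$ is infinite and amenable. Then $\Gamma$ has a lift of index at least two in some finite cover of $X$.
\end{lemma}

\begin{proof}
Let $\Gamma_\infty\to\Gamma$ be the regular cover with deck group $K$. For a compactly supported function $\eta$ on $\Gamma_\infty$,
\[
Q(\eta\varphi_\Gamma)=\int_{\Gamma_\infty}\big(|\nabla\eta|^2+\lambda(\Gamma)\eta^2\big)\varphi_\Gamma^2 .
\]
F{\o}lner sets of $K$ give functions $\eta$ with $\int|\nabla\eta|^2/\int\eta^2$ arbitrarily small, so this can be made negative. As $K$ is infinite, some translate of $\eta$ has support disjoint from that of $\eta$.

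Let $C$ be the union of the two supports. Only finitely many $k\in K\setminus\{1\}$ satisfy $kC\cap C\neq\emptyset$. Choose a normal subgroup $L$ of finite index in the target of $\beta$ which contains none of them. In the cover of $X$ given by $\beta^{-1}(L)$, one lift of $\Gamma$ is $\Gamma_\infty/(K\cap L)$, and $C$ embeds in it.
\end{proof}

\begin{lemma}\label{lem:odd}
Let $\Lambda$ be a finitely generated linear group, and let $K\subset\Lambda$ be a subgroup which is not solvable. Then the image of $K$ in some finite quotient of $\Lambda$ has even order.
\end{lemma}

\begin{proof}
We have $\Lambda\subset GL(d,R)$ for a finitely generated integral domain $R$. The maximal ideals $\mathfrak m$ of $R$ have finite index and zero intersection. Suppose that the image of $K$ in every $GL(d,R/\mathfrak m)$ has odd order. These images are solvable by the Feit--Thompson theorem \cite{FT}. By Zassenhaus's theorem \cite[Chapter 3]{We}, their derived lengths are bounded by a number $\ell$ which depends only on $d$. Then the $\ell$-th derived subgroup of $K$ is trivial, a contradiction.
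\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
Suppose that the areas are bounded. By the monotonicity formula, there is $R$ such that in every finite cover of $M$, each two-sided minimal hypersurface of index one lies in a ball of radius $R$. Every loop in such a ball is freely homotopic to a product of loops of length at most $2R+1$ based at its center.

The loops of $M$ of length at most $2R+1$ represent finitely many conjugacy classes. Choose a normal subgroup $L\subset\Lambda$ of finite index which contains none of their non-trivial images under $\rho$. Let $X$ be the cover given by $\rho^{-1}(L)$. Then $\rho$ is trivial on every loop of $X$ of length at most $2R+1$, and hence on every two-sided minimal hypersurface of index one in $X$. There are finitely many of these by Theorem \ref{thm:sharp}. So Proposition \ref{prop:free} contradicts the hypothesis on $\rho$.
\end{proof}

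\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Suppose that the virtually embedded minimal hypersurfaces of index one have only finitely many images in $M$. For each image, choose a finite cover containing a hypersurface of index one which projects onto it. Take a finite regular cover of $M$ above all these covers, and in it take all lifts of the chosen hypersurfaces together with their deck translates. Let $X_0$ be the mod $2$ homology cover of this manifold, and let $\mc F$ be the set of all their lifts to $X_0$.

Then $\mc F$ is a finite set of two-sided unstable minimal hypersurfaces, whose union is the full preimage of the images in $M$. In any finite cover $X$ of $X_0$, a minimal hypersurface of index one is contained in the union of the lifts of members of $\mc F$. So it shares an open set with one of them, and by unique continuation the two are equal. Thus
\begin{equation}\label{eq:list}
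\text{every minimal hypersurface of index one in $X$ is a lift of a member of $\mc F$.}
\end{equation}
In particular, these hypersurfaces are two-sided and finite in number. Let $X_1$ be the mod $2$ homology cover of $X_0$.

\begin{claim}\label{cl:integral}
If $X$ is a finite cover of $X_1$, then every class in $H^1(X;\Z_2)$ is the reduction of an integral class.
\end{claim}

Let $T\subset X$ be contracting. By \eqref{eq:list} and Proposition \ref{prop:decomp}, $T$ lies in $\partial B(\Gamma)$, where $\Gamma$ is a lift of some $\Gamma_0\in\mc F$. By Lemma \ref{lem:lift}, $T$ is a lift of a component of $\partial B(\Gamma_0)\subset X_0$. So there are finitely many such $T$. They are two-sided because $X$ covers $X_1$. If $X$ had a twisted class, Theorem \ref{thm:twisted} would give a one-sided minimal hypersurface of index one, contrary to \eqref{eq:list}. This proves Claim \ref{cl:integral}.

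\vspace{0.5em}
Call a minimal hypersurface in a finite cover of $M$ \emph{negligible} if its index is at least two or if $\rho$ is trivial on its fundamental group. Lifts and deck translates of negligible hypersurfaces are negligible.

\begin{claim}\label{cl:negligible}
Every $\Gamma_0\in\mc F$ has a negligible lift in some finite cover of $X_0$.
\end{claim}

Let $\Gamma_1$ be a lift of $\Gamma_0$ to $X_1$, take the base point on $\Gamma_1$, and put $K=\rho(\pi_1(\Gamma_1))$. If $K$ is finite, the claim follows from residual finiteness of $\Lambda$. If $K$ is infinite and solvable, it follows from Lemma \ref{lem:amenable} with $\beta=\rho$.

Suppose that $K$ is not solvable. By Lemma \ref{lem:odd}, there are a homomorphism $q$ from $\pi_1(X_1)$ to a finite group and a loop $\gamma$ in $\Gamma_1$ such that $q(\gamma)$ has order two. Let $X_2\to X_1$ be the cover given by $q^{-1}(\{1,q(\gamma)\})$. Then $\gamma$ lifts to a loop in a lift $\Gamma_2$ of $\Gamma_1$, and $q$ restricts to a homomorphism $\pi_1(X_2)\to\Z_2$ which is non-trivial on $\gamma$. By Claim \ref{cl:integral}, this is the reduction of a homomorphism $\beta:\pi_1(X_2)\to\Z$. Since $\beta(\gamma)$ is odd, $\beta(\pi_1(\Gamma_2))$ is infinite cyclic. Now Lemma \ref{lem:amenable} proves Claim \ref{cl:negligible}.

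\vspace{0.5em}
Let $X$ be a finite regular cover of $X_0$ above all the covers given by Claim \ref{cl:negligible}. The deck group acts transitively on the lifts of each member of $\mc F$, so all of these lifts are negligible. By \eqref{eq:list}, $\rho$ is trivial on each of the finitely many minimal hypersurfaces of index one in $X$. By Proposition \ref{prop:free}, $\rho$ virtually factors through a free group. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Suppose that the two-sided hypersurfaces have only finitely many images, and define $X_0$ and $\mc F$ from them as above. Then \eqref{eq:list} holds for two-sided hypersurfaces. This is all that the last paragraph of the previous proof needs, so it is enough to prove Claim \ref{cl:negligible} again.

Let $\Gamma_0\in\mc F$. As before, we may assume that $\rho(\pi_1(\Gamma_0))$ is infinite. If $\Lambda$ is amenable, apply Lemma \ref{lem:amenable} with $\beta=\rho$. Otherwise, pass to a finite cover $X_1$ of $X_0$ such that $\rho(\pi_1(X_1))$ is residually torsion-free nilpotent, and let $\Gamma_1$ be a lift of $\Gamma_0$. The group $\rho(\pi_1(\Gamma_1))$ is non-trivial, so it has infinite image in some torsion-free nilpotent quotient of $\rho(\pi_1(X_1))$. That quotient is finitely generated, and hence residually finite. So Lemma \ref{lem:amenable} applies in this case too.
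\end{proof}

\appendix
\section{Enlargeable Manifolds}\label{app}

Here we check that Theorem \ref{thm:main}(1) contains \cite[Theorem 1.1]{MN26}. The manifold $M$ is \emph{compactly $n$-volume enlargeable} if, for every $r$, some finite cover has a Lipschitz map of non-zero degree to the round sphere $S^{n+1}_r$ of radius $r$ which does not increase $n$-volumes. Such a map does not increase $(n+1)$-volumes either. Let $\Lambda$ be the quotient of $\pi_1(M)$ by the intersection of its subgroups of finite index. It is residually finite.

\begin{lemma}
If $M$ is compactly $n$-volume enlargeable, then $\rho:\pi_1(M)\to\Lambda$ does not virtually factor through a free group.
\end{lemma}

\begin{proof}
Suppose that on a finite cover $X$, which we may take orientable, $\rho$ factors through a free group. Represent the homomorphism to the free group by a map from $X$ to a finite wedge of circles. Cut $X$ along the preimages of one regular value in each circle. The fundamental group of each piece lies in $\ker\rho$, so the pieces lift homeomorphically to every finite cover $X'$ of $X$. Thus every $X'$ is glued from copies of finitely many compact pieces.

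Let $f:X'\to S_r^{n+1}$, with $r\geq1$, be a map which does not increase $n$-volumes. By the isoperimetric inequality, the image of each cutting hypersurface bounds an integral current of mass at most $C$, where $C$ is independent of $X'$ and $r$. Capping the image of a piece with these currents gives an $(n+1)$-cycle of uniformly bounded mass. When $r$ is large, this cycle is zero. In the sum over all pieces the caps cancel, so $\deg f=0$. Every finite cover of $M$ is covered by such an $X'$, and the lemma follows.
\end{proof}

\end{document}
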